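\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\isa}{\mathbb{S}_{\alpha}}
\newcommand{\Deltaa}{\Delta_{\alpha}}
\newcommand{\ra}{r_{\alpha}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title{Zeros of products of octonionic regular functions:\\ the camshaft effect by counting multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ghiloni and Perotti on the zeros of the product of two slice regular functions of an octonionic variable. On a given sphere we replace the factors by their linear remainders. This does not move the zeros, and it makes every isolated zero simple. The case analysis then reduces to a sum of two multiplicities, each equal to $0$ or $1$. The same lemmas give the fundamental theorem of algebra with multiplicities.
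\end{abstract}

Math.\ Subj.\ Class: 30C15, 30G35, 17D05

\section{Introduction}

Let $\OO$ be the algebra of octonions. On a ball centered at the origin, the \emph{slice regular} functions of Gentili and Struppa \cite{GeSt1,GeSt2} are the sums of the convergent power series $\sum_kw^ka_k$. Their natural product $f\ast g$ is the Cauchy product of the series. Over the quaternions, a zero of $f$ is always a zero of $f\ast g$ (cf.\ \cite{GeSto}). Over $\OO$, it may move inside its conjugacy class. Ghiloni and Perotti \cite{GP} called this phenomenon the \emph{camshaft effect}, and they determined the position and the multiplicity of all the zeros of $f\ast g$.

In this paper we give a simpler proof of their theorem. The formulas for the zeros come from solving a linear equation. The real task is to show that the equation is non--degenerate and that its solution lies in the right conjugacy class. We obtain both facts at once by applying the additivity of multiplicities to the \emph{remainders} of $f$ and $g$ modulo the characteristic polynomial of the class. If one factor has an isolated zero there and the other has no zeros, the product of the remainders has multiplicity $1+0=1$. So it has a zero in the class, and this zero is isolated, because spherical zeros count at least twice. As far as we know this step is new. The statements themselves are not.

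The paper is organized as follows. Section \ref{sec:rem} contains three lemmas, all obtained by looking at the eight real components of a regular function. Their ingredients are known. Division by a characteristic polynomial was used by Beck \cite{Be} and Ser\^odio \cite{Se} for polynomials, and in \cite{GP} for series. The link between the zeros of $f$ and those of its normal series $N(f)$ is in \cite{GP} (see also \cite{Ch1}). Sakkalis \cite{Sa} studies the roots of a polynomial through the sum of the squares of its components. The idea of checking identities between regular functions on the real axis is used, for instance, by Wang \cite[\S2]{Wa}. These two devices take the place of the coefficient estimates and of the double polarization in \cite{GP}.

In Section \ref{sec:prod} we prove the camshaft theorem (Theorem \ref{camshaft} and Corollary \ref{special}). The proof in \cite{GP} treats the cases one at a time, shows that the denominators are non--zero by means of the associativity and commutativity of the trace, and handles multiplicities by a further computation. Ghiloni, Perotti and Stoppato \cite[\S3]{GPS2} later described the position of the zeros for arbitrary slice functions, relying on their theory of zeros over alternative $^*$--algebras \cite[\S\S4--5]{GPS1}. Our argument needs neither the trace identities nor that theory, and it covers slice functions too (Remark \ref{slice}).

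Section \ref{sec:app} deals with polynomials. The existence of an octonionic root is due to Jou \cite{Jou}. We recover the count of roots with multiplicities and the linear factorization of \cite{GP} (see also \cite{Ch2}). The count follows the method of Pogorui and Shapiro \cite{PoSh}.

Everything holds over $\HH$ as well, with four components instead of eight.

\section{Remainders and multiplicities}\label{sec:rem}

We use two standard properties of $\OO$ (cf.\ \cite{Sch}): the norm is multiplicative, $|uv|=|u||v|$, and any two octonions lie in an associative subalgebra (Artin's theorem). Subalgebras contain $1$, so they are closed under conjugation and inversion. For $\alpha\in\OO$, put
\[
t_\alpha=\alpha+\bar\alpha,\qquad n_\alpha=|\alpha|^2,\qquad \Deltaa(w)=w^2-wt_\alpha+n_\alpha .
\]
Then $\Deltaa(\alpha)=0$, and $\Deltaa(x)=|x-\alpha|^2$ for real $x$. The conjugacy class of $\alpha$ is $\isa=\{\beta\in\OO : \Delta_\beta=\Deltaa\}$. It is a point if $\alpha$ is real and a sphere otherwise.

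Fix $0<R\le\infty$. A \emph{regular function} is a series $f(w)=\sum_kw^ka_k$, with $a_k\in\OO$, that converges on $B_R=\{w\in\OO:|w|<R\}$. A non--real zero $\alpha$ of $f$ is \emph{spherical} if $f$ vanishes on all of $\isa$, and \emph{isolated} otherwise. If $g(w)=\sum_kw^kb_k$, one sets
\[
f\ast g=\sum_kw^k\Big(\sum_{i+j=k}a_ib_j\Big),\qquad \bar f=\sum_kw^k\bar a_k,\qquad N(f)=f\ast\bar f .
\]
A regular function $\phi$ with real coefficients is called \emph{real}. It commutes and associates with all regular functions under $\ast$. We write $\phi h$ for $\phi\ast h$, and we say that $\phi$ \emph{divides} $f$ if $f=\phi h$ with $h$ regular.

\begin{definition}[\cite{GP}]
For $\alpha\in B_R$, the \emph{multiplicity} $m_f(\alpha)$ is the largest $s\ge0$ such that $\Deltaa^s$ divides $N(f)$. We put $m_f(\alpha)=\infty$ if $f=0$.
\end{definition}

Choose an orthonormal basis $e_0=1,e_1,\dots,e_7$ of $\OO$ and write $f=\sum_\ell f_\ell e_\ell$, where the components $f_\ell$ are real regular functions. For \emph{real} $x\in B_R$ we have
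\begin{equation}\label{axis}
(f\ast g)(x)=f(x)g(x),\qquad N(f)(x)=|f(x)|^2 .
\end{equation}
A power series is determined by its values on $(-R,R)$. Hence
\begin{equation}\label{squares}
N(f)=f_0^2+\dots+f_7^2 .
\end{equation}

Real regular functions correspond to the holomorphic functions on the disc $\{z\in\C:|z|<R\}$ that are real on $(-R,R)$. Such a function $\phi$ vanishes to the same order at conjugate points, and $\Deltaa^s$ divides it exactly when $\phi/\Deltaa^s$ is holomorphic on the disc. Moreover, $N(f)\ge0$ on $(-R,R)$, so its order at a real point is even. Thus, if $z\in\C$ is a root of $\Deltaa$,
\begin{equation}\label{order}
\ord_zN(f)=
\begin{cases}
m_f(\alpha)&\text{if $\alpha$ is non--real},\\
2m_f(\alpha)&\text{if $\alpha$ is real}.
\end{cases}
\end{equation}

\begin{lemma}\label{add}
For every $\alpha\in B_R$, we have $m_{f\ast g}(\alpha)=m_f(\alpha)+m_g(\alpha)$.
\end{lemma}
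\begin{proof}
By \eqref{axis}, the series $N(f\ast g)$ and $N(f)N(g)$ both take the value $|f(x)|^2|g(x)|^2$ at each real $x\in B_R$. So they coincide, and \eqref{order} applies.
\end{proof}

In the rest of this section, $\alpha\in B_R$ is non--real and $z\in\C$ is a root of $\Deltaa$.

\begin{lemma}\label{div}
There are unique $a,b\in\OO$ such that $f=\Deltaa h+wa+b$ for some regular function $h$. Moreover, $f(\beta)=\beta a+b$ for every $\beta\in\isa$.
\end{lemma}
\begin{proof}
Since $1,z$ is a real basis of $\C$, we can write $f_\ell(z)=z\lambda_\ell+\mu_\ell$ with $\lambda_\ell,\mu_\ell\in\R$. Then $f_\ell-w\lambda_\ell-\mu_\ell$ vanishes at $z$, so $\Deltaa$ divides it. Take $a=\sum_\ell\lambda_\ell e_\ell$ and $b=\sum_\ell\mu_\ell e_\ell$. If $h=\sum_kw^ku_k$ and $\beta\in\isa$, then $(\Deltaa h)(\beta)=\sum_k(\beta^k\Deltaa(\beta))u_k=0$. Hence $f(\beta)=\beta a+b$. In particular $f(\alpha)-f(\bar\alpha)=(\alpha-\bar\alpha)a$, which determines $a$ and then $b$.
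\end{proof}

The polynomial $\ra(f):=wa+b$ is the \emph{remainder} of $f$. The next lemma shows that its multiplicity detects the type of zero that $f$ has on $\isa$.

\begin{lemma}\label{types}
Let $r=\ra(f)=wa+b$. Exactly one of the following holds.
\begin{itemize}
\item[$\mathrm{(i)}$] $f$ has no zeros on $\isa$, and $m_r(\alpha)=m_f(\alpha)=0$.
\item[$\mathrm{(ii)}$] $a\ne0$, $f$ has the single zero $-ba^{-1}$ on $\isa$, $m_r(\alpha)=1$ and $m_f(\alpha)\ge1$.
\item[$\mathrm{(iii)}$] $r=0$, $f$ vanishes on $\isa$, and $m_f(\alpha)\ge2$.
\end{itemize}
\end{lemma}
\begin{proof}
The functions $f$ and $r$ agree on $\isa$, and their components agree at $z$. By \eqref{squares} and \eqref{order}, $m_f(\alpha)=0$ if and only if $m_r(\alpha)=0$.

If $r=0$, every $f_\ell$ vanishes at $z$, and \eqref{squares} gives (iii). If $r$ is a non--zero constant, we have (i). If $a\ne0$, put $\gamma=-ba^{-1}$. Then $r(w)=(w-\gamma)a$ vanishes only at $\gamma$, and $N(r)=|a|^2\Delta_\gamma$ by \eqref{axis}. This gives (ii) if $\Delta_\gamma=\Deltaa$, and (i) otherwise.
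\end{proof}

\begin{example}
The polynomials $w^2+1$ and $(w-i)\ast(w-j)$ have the same normal series $(w^2+1)^2$, so both have multiplicity $2$ at $i$. This zero is spherical for the first and isolated for the second. The remainders tell them apart: they are $0$ and $-w(i+j)+ij-1$, with multiplicities $\infty$ and $1$.
\end{example}

\section{Zeros of products}\label{sec:prod}

At a real point there is nothing left to prove: by \eqref{axis} and Lemma \ref{add}, $f\ast g$ vanishes there exactly when $f$ or $g$ does, and the multiplicities add up. We turn to the non--real zeros.

\begin{theorem}[the camshaft effect \cite{GP}]\label{camshaft}
Let $f,g$ be regular on $B_R$, let $\alpha\in B_R$ be non--real, and write $\ra(f)=wa+b$, $\ra(g)=wc+d$. Every zero of $f\ast g$ on $\isa$ has multiplicity $m_f(\alpha)+m_g(\alpha)$, where a factor with no zeros on $\isa$ contributes $0$. If neither factor has a zero on $\isa$, then $f\ast g$ has none. The other cases are as follows.
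\begin{itemize}
\item[$(1)$] If $\alpha$ is an isolated zero of $f$ and $g$ has no zeros on $\isa$, then $ad+(\bar\alpha a)c\ne0$, and $f\ast g$ has exactly one zero on $\isa$, namely
\[
\alpha'=\big((\alpha a)d+n_\alpha ac\big)\big(ad+(\bar\alpha a)c\big)^{-1}.
\]
\item[$(2)$] If $f$ has no zeros on $\isa$ and $\beta\in\isa$ is an isolated zero of $g$, then $bc+a(\bar\beta c)\ne0$, and $f\ast g$ has exactly one zero on $\isa$, namely
\[
\beta'=\big(b(\beta c)+n_\alpha ac\big)\big(bc+a(\bar\beta c)\big)^{-1}.
\]
\item[$(3)$] Let $\alpha$ and $\beta\in\isa$ be isolated zeros of $f$ and $g$ respectively. If $(\bar\alpha a)c=a(\beta c)$, then $f\ast g$ vanishes on $\isa$. If not, $f\ast g$ has exactly one zero on $\isa$, namely
\[
\gamma=\big(n_\alpha ac-(\alpha a)(\beta c)\big)\big((\bar\alpha a)c-a(\beta c)\big)^{-1}.
\]
\item[$(4)$] If $f$ or $g$ vanishes on $\isa$, so does $f\ast g$.
\end{itemize}
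\end{theorem}

\begin{proof}
The assertions that precede (1) follow from Lemmas \ref{add} and \ref{types}. Consider the product of the remainders,
\[
p:=(wa+b)\ast(wc+d)=\Deltaa\,ac+wA+B,
\]
where
\[
A=ad+bc+t_\alpha ac,\qquad B=bd-n_\alpha ac .
\]
Since $\Deltaa$ is real, it divides $f\ast g-p$. So $f\ast g$ and $p$ have the same remainder $wA+B$, and hence the same zeros on $\isa$. By Lemma \ref{add},
\[
m_p(\alpha)=m_{\ra(f)}(\alpha)+m_{\ra(g)}(\alpha).
\]
We evaluate the right--hand side by Lemma \ref{types}, and then apply the same lemma to $p$.
\begin{itemize}
\item In cases (1) and (2), $m_p(\alpha)=1$. Only alternative (ii) is possible for $p$. Thus $A\ne0$, and $-BA^{-1}$ lies on $\isa$ and is the only zero there.
\item In case (3), $m_p(\alpha)=2$, which excludes alternative (i). Thus $p$ vanishes on $\isa$ if $A=0$, and has the single zero $-BA^{-1}$ there if $A\ne0$.
\item In case (4), $p=0$.
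\end{itemize}
Substituting $b=-\alpha a$ in cases (1) and (3), and $d=-\beta c$ in cases (2) and (3), and using $t_\alpha=\alpha+\bar\alpha=\beta+\bar\beta$, we get the stated formulas for $A$ and $-BA^{-1}$.
\end{proof}

The theorem in \cite{GP} also lists two situations in which the formulas simplify. For the second one, and only there, we use Moufang's theorem \cite{Mo}: three octonions $u,v,y$ such that $(uv)y=u(vy)$ lie in an associative subalgebra.

\begin{corollary}\label{special}
In case $(1)$, if $(\alpha a)d=\alpha(ad)$ and $n_\alpha ac=\alpha((\bar\alpha a)c)$, then $\alpha'=\alpha$. In case $(2)$, if $b(\beta c)=(b\beta)c$ and $a(\bar\beta c)=(a\bar\beta)c$, then $\beta'=q\beta q^{-1}$, where $q=b+a\bar\beta$. These hypotheses hold when $a$ (respectively $c$) is real, and when $a,b,c,d$ lie in an associative subalgebra.
\end{corollary}
\begin{proof}
In case (1), the hypotheses give $-B=\alpha A$. In case (2), they give $A=qc$ and $-B=(q\beta)c$; in particular $q,c\neq0$. Moufang's theorem for $a,\bar\beta,c$ shows that $((a\bar\beta)\beta)c=(a\bar\beta)(\beta c)$, whence $(q\beta)c=q(\beta c)$. So $q,\beta,c$ also lie in an associative subalgebra, and $\beta'=q\beta c\,c^{-1}q^{-1}=q\beta q^{-1}$.

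For the last assertion, note that $\alpha(\bar\alpha c)=n_\alpha c$, and that a subalgebra containing $a,b,c,d$ contains $\alpha=-ba^{-1}$ in case (1) and $\beta=-dc^{-1}$ in case (2).
\end{proof}

\begin{remark}\label{slice}
Let $f,g$ be slice functions in the sense of \cite{GP2}, not necessarily regular, with stem functions $F,G$ taking values in $\OO\otimes\C$. At a non--real root $z$ of $\Deltaa$, write $F(z)=za+b$ and $G(z)=zc+d$ with $a,b,c,d\in\OO$. Then $F(z)G(z)=zA+B$. So $f$, $g$ and their slice product agree on $\isa$ with $wa+b$, $wc+d$ and $p$. Theorem \ref{camshaft} for these two linear polynomials therefore locates the zeros in the setting of \cite[\S3]{GPS2} as well.
\end{remark}

\section{Applications}\label{sec:app}

\begin{theorem}[Fundamental theorem of algebra \cite{GP}]\label{fta}
Let $f$ be an octonionic polynomial of degree $n>0$. The number $k$ of conjugacy classes that contain zeros of $f$ satisfies $1\le k\le n$. If $\alpha_1,\dots,\alpha_k$ are zeros of $f$, one from each of these classes, then
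\[
m_f(\alpha_1)+\dots+m_f(\alpha_k)=n .
\]
If $\rho$ of them are real, $\iota$ are isolated and $\sigma$ are spherical, then $\rho+\iota+2\sigma\le n$.
\end{theorem}
\begin{proof}
By \eqref{squares}, $N(f)$ is a real polynomial of degree $2n$. Each complex number is a root of $\Deltaa$ for exactly one class $\isa$. By \eqref{order}, that class accounts for $2m_f(\alpha)$ of the $2n$ roots of $N(f)$, counted with their orders. So the multiplicities of all classes add up to $n$. By \eqref{axis} and Lemma \ref{types}, a class has positive multiplicity exactly when it contains a zero of $f$, and a spherical zero has multiplicity at least $2$.
\end{proof}

\begin{corollary}[\cite{GP}]
Let $f$ be as above and let $\beta_1$ be any zero of $f$. There are $\beta_2,\dots,\beta_n\in\OO$, each conjugate to a zero of $f$, and a constant $c\ne0$, such that
\[
f=(w-\beta_1)\ast\big((w-\beta_2)\ast\big(\cdots\ast((w-\beta_n)\ast c)\cdots\big)\big).
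\]
\end{corollary}
\begin{proof}
Write $f=\sum_{k=0}^nw^ka_k$ and set $g=\sum_{0\le j<k\le n}w^j(\beta_1^{k-1-j}a_k)$, which has degree $n-1$. By Artin's theorem the product telescopes: $(w-\beta_1)\ast g=f-f(\beta_1)=f$. If $n>1$, choose a zero $\beta_2$ of $g$ by Theorem \ref{fta} and repeat. By Lemma \ref{add}, $m_f(\beta_j)\ge1$ for every $j$, so the class of $\beta_j$ contains a zero of $f$.
\end{proof}

\end{document}
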